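\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rmd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremagain}{Theorem 1.1}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the transition to shear-induced chaos\\ for a noisy limit cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Engel, Lamb and Rasmussen that the top Lyapunov
exponent of a noisy limit cycle with shear changes sign exactly once as the noise grows.
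The exponent is obtained by applying It\^o's formula along a complex solution of the
variational equation, and its sign is found by one differentiation. No stationary
distribution, ergodic theorem or previously known formula for the exponent is used.

\bigskip
\noindent\textit{Key words.} Airy function, Lyapunov exponent, Riccati equation,
shear-induced chaos, stochastic bifurcation

\noindent\textit{Mathematics Subject Classification (2020).} 37H15, 37H20, 60H10, 33C10.
\end{abstract}

\section{Introduction}\label{intro}

This paper concerns the stochastic differential equation
\begin{equation}\label{model}
\begin{aligned}
\rmd y&=-\alpha y\,\rmd t+\sigma\sum_{j=1}^m f_j(\vartheta)\circ\rmd W^j_t\,,\\
\rmd\vartheta&=(1+by)\,\rmd t
\end{aligned}
\end{equation}
for an amplitude $y\in\mathbb R$ and a phase $\vartheta\in\mathbb S^1=\mathbb R/\mathbb Z$,
driven by independent Brownian motions $W^1,\dots,W^m$. The parameter $\alpha>0$ is the
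rate of attraction to the unperturbed cycle $\{y=0\}$, $b$ is the shear, and $\sigma>0$ is
the strength of the noise. The coupling functions are required to satisfy
\begin{equation}\label{sum}
\sum_{j=1}^m f_j'(\vartheta)^2=1\quad\text{for all }\vartheta\in\mathbb S^1\,.
\end{equation}
They are smooth if $m\ge2$. If $m=1$, then $f_1$ is continuous and piecewise linear with
slopes $\pm1$, and at a corner $f_1'$ denotes either one-sided derivative.
(Remark~\ref{corners} shows that the values at corners are immaterial.)

Lin \& Young \cite{ly08} observed numerically that shear and noise together can make the
top Lyapunov exponent $\lambda_1$ of such a system positive. Engel, Lamb \& Rasmussen
\cite{elr} established this in the following sharp form.

\begin{theorem}\label{main}
There is a constant $c_0\approx0.2823$ with the following property. Assume \eqref{sum}, let
$\alpha>0$ and $b\ne0$, and put $\sigma_0(\alpha,b)=\alpha^{3/2}/(c_0^{1/2}|b|)$. Then the
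top Lyapunov exponent of \eqref{model} satisfies
\[
\lambda_1(\alpha,b,\sigma)\begin{cases}
<0&\text{if }0<\sigma<\sigma_0(\alpha,b)\,,\\
=0&\text{if }\sigma=\sigma_0(\alpha,b)\,,\\
>0&\text{if }\sigma>\sigma_0(\alpha,b)\,.
\end{cases}
\]
\end{theorem}

The proof in \cite{elr} has three parts. The Furstenberg--Khasminskii formula and a
Fokker--Planck equation reduce the problem to a linear equation with constant coefficients.
A theorem of Imkeller \& Lederer \cite{il01}, which carries the main difficulty, gives the
exponent of that equation as a quotient of integrals. The sign is then found by comparing
the positive and negative parts of an integrand and taking two limits. Later work on the
Hopf bifurcation with additive noise \cite{b23,ce22} builds on these results.

Up to an exponential factor, the linear equation is the Schr\"odinger equation with a white
noise potential, whose solution in terms of Airy functions goes back to Frisch \& Lloyd
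\cite{fl60} and Halperin \cite{h65}; see Derrida \& Gardner \cite{dg84} for the Lyapunov
exponent. The same threshold was located numerically by Wilkinson \& Mehlig \cite{wm03} in a
model of inertial particles. The usual derivation of the exponent follows the slope of a
real solution. This is a Riccati diffusion which explodes and has to be restarted. One finds
its stationary density, appeals to ergodicity and evaluates an average, see for instance
\cite{gmv11}. The recent multichannel calculations of Fyodorov \cite{f26}, who avoids the
explosions by passing to complex energy and taking a limit, and of Grabsch \cite{g26} also
proceed through stationary distributions.

The proof given here dispenses with these steps. We combine two real solutions of the
variational equation into a complex one. Its slope $z$ stays in the upper half-plane and
never explodes. We then write down a holomorphic function of $z$ that changes the logarithm
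of the norm by a bounded amount and makes its drift \emph{constant}. That constant is
$\lambda_1$. Besides basic stochastic calculus, we use only three textbook properties of the
Airy function.

Neither the theorem nor the formula for $\lambda_1$ is new, and the ingredients have
precedents. The Fourier transform that leads to the Airy equation is Halperin's \cite{h65}.
Closest to our argument is the work of Comtet, Luck, Texier \& Tourigny \cite{cltt13}. Up to
conventions, the function $h$ of Lemma~\ref{corrector} appears there as the Hilbert
transform of the stationary density, and the exponent is determined from its differential
equation and its decay in a half-plane. Correcting the logarithm of the norm by a function
of the direction is familiar from perturbation theory \cite{apw86}, and the use of a
zero-free complex solution and its modulus is the amplitude method of Milne \cite{m30}. What
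we add is the observation that It\^o's formula for a primitive of $h$, along a complex
solution, is by itself a complete proof of the formula, together with a short argument for
the uniqueness of the sign change.

Section~\ref{exponent} computes $\lambda_1$: Subsection~\ref{variational} sets up the
variational equation, Subsection~\ref{airy} constructs the correcting function, and
Subsection~\ref{formula} combines the two. Theorem~\ref{main} is proved in
Section~\ref{bifurcation}, and Section~\ref{summary} contains closing comments.

\section{Computation of the top Lyapunov exponent}\label{exponent}

\subsection{The variational equation}\label{variational}

Fix an initial point for \eqref{model} and put
$B_t=\sum_j\int_0^t f_j'(\vartheta_s)\,\rmd W^j_s$. By \eqref{sum} and L\'evy's
characterization, $B$ is a Brownian motion. The variational equation for a tangent vector
$v=(v_1,v_2)$ is
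\begin{equation}\label{var}
\rmd v_1=-\alpha v_1\,\rmd t+\sigma v_2\,\rmd B_t\,,\qquad \rmd v_2=bv_1\,\rmd t\,.
\end{equation}
As in \cite{elr}, both \eqref{model} and \eqref{var} may be read in the It\^o sense, because
the noise coefficients involve only $\vartheta$ and $v_2$, whose equations contain no noise.
Let $\Phi_t$ be the fundamental matrix of \eqref{var}. The top Lyapunov exponent is
\begin{equation}\label{def}
\lambda_1=\lim_{t\to\infty}\frac1t\log\|\Phi_t\|\,,
\end{equation}
where we take the Hilbert--Schmidt norm. We shall show that, for every initial point, this
limit exists almost surely and equals the same constant. By Fubini's theorem this remains
true for a stationary initial distribution, which is the setting of \cite{elr}.

\subsection{A holomorphic correction of the norm}\label{airy}

We use the following properties of the Airy function \cite[\S9.2, \S9.7(ii)]{dlmf}:
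\begin{enumerate}
\item[(i)] $\Ai$ is entire and $\Ai''(\zeta)=\zeta\Ai(\zeta)$;
\item[(ii)] $\beta:=-\Ai'(0)/\Ai(0)=3^{1/3}\,\Gamma(\frac23)/\Gamma(\frac13)=0.72901113\ldots$;
\item[(iii)] $\Ai(\zeta)$ and $\Ai'(\zeta)$ are $O(e^{-|\zeta|})$ in the sector
$|\arg\zeta|\le\pi/4$.
\end{enumerate}
The function $w(\zeta)=\Ai(e^{-2\pi i/3}\zeta)/\Ai(0)$ satisfies
\begin{equation}\label{w}
w''(\zeta)=\zeta w(\zeta)\,,\qquad w(0)=1\,,\qquad w'(0)=\beta e^{i\pi/3}\,.
\end{equation}
For real $x$, the derivative $(\bar ww')'=|w'|^2+x|w|^2$ is real. Hence
\begin{equation}\label{wronskian}
\Im(\bar ww')=\tfrac{\sqrt3}{2}\beta\quad\text{on }\mathbb R\,.
\end{equation}
In particular, $R(x):=|w(x)|$ is positive and smooth on $\mathbb R$, and $R'/R=\Re(w'/w)$.

\begin{lemma}\label{corrector}
For each $x\in\mathbb R$ there is a holomorphic function $g$ on $\mathbb H=\{\Im z>0\}$ such
that
\begin{equation}\label{poisson}
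g''(z)+(x-z^2)g'(z)=\Omega-z\,,\qquad\text{where }\Omega=\frac{w'(x)}{w(x)}\,,
\end{equation}
and such that $g'(z)$ and $g(z)-\log\max(1,|z|)$ are bounded on $\mathbb H$.
\end{lemma}

\begin{proof}
For $k\ge0$ let $\phi(k)=w(x+ik)/w(x)$. Then $\phi''=-(x+ik)\phi$, $\phi(0)=1$ and
$\phi'(0)=i\Omega$. The argument of $e^{-2\pi i/3}(x+ik)$ tends to $-\pi/6$ as $k\to\infty$,
so $\phi$ and $\phi'$ are $O(e^{-k})$ by (iii). Therefore
\[
h(z)=-i\int_0^\infty e^{ikz}\phi(k)\,\rmd k
\]
is holomorphic for $\Im z>-1$, and $h$ and $h'$ are bounded on $\mathbb H$. Two integrations
by parts give
\[
h'(z)+xh(z)=i\int_0^\infty e^{ikz}\phi''(k)\,\rmd k=\Omega-z+z^2h(z)\,.
\]
Thus $g(z)=\int_0^zh(\zeta)\,\rmd\zeta$ solves \eqref{poisson}. The left-hand side of the
last display is bounded, so $|h(z)-1/z|\le C|z|^{-2}$ on $\mathbb H$ for some constant $C$.
Now integrate $h$ along the segment from $0$ to $z$. The part inside the unit disc
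contributes $O(1)$, and if $|z|>1$, the rest contributes $\log|z|+O(1)$.
\end{proof}

\subsection{The Airy formula for the top Lyapunov exponent}\label{formula}

Define $\kappa>0$ and $a>0$ by
\begin{equation}\label{scaling}
2\kappa^3=b^2\sigma^2\,,\qquad 2\kappa a=\alpha\,,\qquad\text{so that}\quad
4a^3=\frac{\alpha^3}{b^2\sigma^2}\,.
\end{equation}

\begin{proposition}\label{lyap}
For every initial point, the limit \eqref{def} exists almost surely, and
\begin{equation}\label{lambda}
\lambda_1=\kappa\left(\frac{R'(a^2)}{R(a^2)}-a\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $v$ be the complex solution of \eqref{var} with $v(0)=(i\sign b,\,1)$. Its real and
imaginary parts are, up to sign, the two columns of $\Phi_t$, so $|v(t)|=\|\Phi_t\|$. Taking
imaginary parts in
\[
\rmd(v_1\bar v_2)=\big(-\alpha v_1\bar v_2+b|v_1|^2\big)\,\rmd t+\sigma|v_2|^2\,\rmd B_t\,,
\]
we find $\Im(bv_1\bar v_2)=|b|e^{-\alpha t}>0$. Hence $v_2$ never vanishes, and
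\[
z=a+\frac{bv_1}{\kappa v_2}
\]
lies in $\mathbb H$ at all times. By \eqref{var} and $\alpha=2\kappa a$,
\[
\rmd\log|v_2|=\kappa(\Re z-a)\,\rmd t\,,\qquad
\rmd z=\kappa(a^2-z^2)\,\rmd t+\frac{b\sigma}{\kappa}\,\rmd B_t\,.
\]
Take $g$ from Lemma~\ref{corrector} with $x=a^2$. Since $\frac12(b\sigma/\kappa)^2=\kappa$,
It\^o's formula and \eqref{poisson} show that $g(z)$ has drift $\kappa(\Omega-z)$. The terms
in $z$ therefore cancel in the drift of $V=\log|v_2|+\Re g(z)$, and
\begin{equation}\label{key}
V_t=V_0+\kappa(\Re\Omega-a)\,t+\frac{b\sigma}{\kappa}\int_0^t\Re g'(z_s)\,\rmd B_s\,.
\end{equation}
The integrand is bounded, so the stochastic integral is almost surely $o(t)$ by the strong
law for martingales. On the other hand, Lemma~\ref{corrector} and the equivalence of norms
on $\mathbb C^2$ give, uniformly in $t$,
\[
V_t=\log\max\big(|v_2|,\,|av_2+bv_1/\kappa|\big)+O(1)=\log\|\Phi_t\|+O(1)\,.
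\]
Dividing \eqref{key} by $t$ and using $\Re\Omega=R'(a^2)/R(a^2)$ proves the claim.
\end{proof}

\section{Change of sign of the top Lyapunov exponent}\label{bifurcation}

We restate the theorem, with explicit bounds for the constant.

\begin{theoremagain}
There is $c_0\in(0.28229,\,0.28234)$ such that, under \eqref{sum} and for all $\alpha>0$,
$b\neq0$ and $\sigma>0$, the exponent $\lambda_1(\alpha,b,\sigma)$ is negative, zero or
positive according as $\sigma$ is less than, equal to or greater than
$\sigma_0(\alpha,b)=\alpha^{3/2}/(c_0^{1/2}|b|)$.
\end{theoremagain}

\begin{proof}
By Proposition~\ref{lyap}, $\lambda_1$ has the sign of
\[
F(a)=e^{2a^3/3}\big(R'(a^2)-aR(a^2)\big)\,.
\]
We have $(RR')'=|w'|^2+xR^2$, and $|w'|^2=(R')^2+\frac34\beta^2R^{-2}$ by \eqref{wronskian}.
Together with \eqref{w}, this gives
\[
R''=xR+\frac{3\beta^2}{4R^3}\,,\qquad R(0)=1\,,\qquad R'(0)=\frac\beta2\,.
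\]
So $R$ is convex on $[0,\infty)$, and $R(x)\ge1+\beta x/2$ there. Since $\frac12<\beta<1$,
we obtain $R(a^2)^4\ge1+a^2\ge2a$, and then
\[
F'(a)=e^{2a^3/3}R(a^2)\left(\frac{3\beta^2}{4}\cdot\frac{2a}{R(a^2)^4}-1\right)\le-\frac14
\quad\text{for all }a\ge0\,.
\]
As $F(0)=\beta/2>0$, the function $F$ has exactly one positive zero $a_0$. It is positive on
$[0,a_0)$ and negative on $(a_0,\infty)$. By \eqref{scaling}, the assertion about signs
follows with $c_0=4a_0^3$.

It remains to find the digits of $c_0$. The function $F$ has the sign of
$M'(a^2)-2aM(a^2)$, where $M=R^2=\sum_n\mu_nx^n$ is given by an everywhere convergent
series. By \eqref{w}, $M''=2|w'|^2+2xM$ and $M'''=4xM'+2M$, so
\[
(\mu_0,\mu_1,\mu_2)=(1,\beta,\beta^2)\,,\qquad(n+1)(n+2)(n+3)\mu_{n+3}=(4n+2)\mu_n\,.
\]
The Taylor polynomial of degree $11$ of $M'(a^2)-2aM(a^2)$ is therefore
\[
P(a)=\beta-2a+2\beta^2a^2-2\beta a^3+a^4-2\beta^2a^5+\beta a^6-\tfrac23a^7
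+\tfrac56\beta^2a^8-\tfrac12\beta a^9+\tfrac7{30}a^{10}-\tfrac13\beta^2a^{11}.
\]
The recursion gives $0<n\mu_n\le\frac7{30}$ for $n=6,7,8$, and then for all $n\geq6$ because
$(n+3)\mu_{n+3}\le n\mu_n$. So for $0\le a\le0.41327$ the remainder has modulus at most
$\frac7{30}a^{12}/(1-a)<10^{-5}$. Since $P(0.41325)>1.8\cdot10^{-5}$ and
$P(0.41327)<-1.5\cdot10^{-5}$, we have $0.41325<a_0<0.41327$, which gives the stated bounds
for $c_0$.
\end{proof}

The following two remarks relate the above to \cite{elr}. The proof does not depend on them.

\begin{remark}
The classical identities \cite[\S9.2, \S9.11]{dlmf}
\[
4\Ai(0)^2R(x)^2=\Ai(x)^2+\Bi(x)^2=\pi^{-3/2}\int_0^\infty s^{-1/2}e^{xs-s^3/12}\,\rmd s
\]
and the substitution $s=2au$ turn \eqref{lambda} into
\[
\lambda_1=\frac\alpha2\left(
\frac{\int_0^\infty u^{1/2}\,e^{c(u/2-u^3/6)}\,\rmd u}
     {\int_0^\infty u^{-1/2}\,e^{c(u/2-u^3/6)}\,\rmd u}-1\right),
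\qquad c=\frac{\alpha^3}{b^2\sigma^2}\,.
\]
This recovers the formula that \cite{elr} takes from \cite{il01}.
\end{remark}

\begin{remark}\label{corners}
Let $m=1$ and let $\vartheta_*$ be a corner of $f_1$. Then $B$, and hence $\Phi_t$, is
unchanged if $f_1'(\vartheta_*)$ is given any other value, because
$\{t:\vartheta_t=\vartheta_*\}$ is almost surely a Lebesgue null set. Indeed, $\vartheta_t$
is continuously differentiable, so $y_t=-1/b$ at all non-isolated points of this set. It
thus suffices to consider $T=\{t:X_t=0\}$, where $X=(y+1/b,\,\vartheta-\vartheta_*)$.

If $f_1(\vartheta_*)\ne0$, then $T$ is null because the occupation times formula gives
$\int\mathbf 1_{\{y_t=-1/b\}}f_1(\vartheta_t)^2\,\rmd t=0$. If $f_1(\vartheta_*)=0$, apply
It\^o's formula on $[0,t]$ to $\varepsilon\chi(X/\varepsilon)$, where
$\chi\in C_c^\infty(\mathbb R^2)$ and $\partial_1\chi(0)=1$. On the support of this function
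$f_1=O(\varepsilon)$, so the martingale and second order terms tend to zero as
$\varepsilon\to0$. The drift of $X$ at $0$ is $(\alpha/b,0)$, and bounded convergence leaves
$0=(\alpha/b)\operatorname{Leb}(T\cap[0,t])$.
\end{remark}

\section{Summary and outlook}\label{summary}

The bifurcation in \eqref{model} follows from the identity \eqref{key} and the inequality
$F'\le-\frac14$. The identity also carries finite-time information: it writes
$\log\|\Phi_t\|-\lambda_1t$ as a stochastic integral with bounded integrand plus a bounded
error, with bounds that depend only on $\alpha$, $b$ and $\sigma$.

Condition \eqref{sum} was used only to make the quadratic variation of $B$ equal to $t$. For
the coupling $f_1(\vartheta)=\sin(2\pi\vartheta)$ simulated in \cite{ly08}, the process $z$
still remains in $\mathbb H$, but the drift of $V$ acquires the extra term
$\kappa(f_1'(\vartheta)^2-1)\Re g''(z)$. An extension of the method to that model would
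require control of the time average of this bounded term.

\end{document}
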